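# Exact conduction threshold in chains of quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of zero-temperature conduction is treated rigorously for a chain of normal-metal dots with random offset charges, at any ratio of the junction capacitance $C$ to the gate capacitance $C_g$. The distribution of the threshold voltage is found exactly for every chain length, and the threshold per dot of a long chain is obtained as an explicit continued fraction. For long screening lengths it falls as $0.432\,(C/C_g)^{-4/3}e/C_g$, which corrects the $(C/C_g)^{-1}$ law of Middleton and Wingreen. The current exponent $\zeta=1$, which they predicted for on-site interactions, is proved for all screening lengths.

&nbsp;

A medium driven through quenched disorder stays at rest until the drive exceeds a threshold. When each degree of freedom interacts with many others, this threshold is usually known only from scaling estimates or simulation. Middleton and Wingreen [1] put forward arrays of small metallic dots as an example whose microscopic ingredients are all known. They found that an array of linear size $N$ conducts above $V_T\approx\alpha Ne/C_g$, with a current $I\sim(V/V_T-1)^\zeta$. For chains they computed $\alpha$ numerically, and concluded from their data and a force-balance estimate that $(C/C_g)\alpha\to0.10(1)$ as $C/C_g\to\infty$. Their predictions $\zeta=1$ for chains and $\zeta=5/3$ for planes were made in the opposite limit of on-site interactions.

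Later work on chains includes threshold formulas in special cases [2], simulations at finite screening length [3], and detailed studies of the on-site limit [4]. A related charge-density-wave model has been solved after truncation to nearest neighbors [5]. For Josephson chains, a collective-pinning estimate gives a switching voltage of order $N(e/C)(C/C_g)^{-1/3}$ [6]. To our knowledge, neither $\alpha$ nor $\zeta$ has been derived exactly for any $0<C/C_g<\infty$.

In this letter we derive both for chains. Let $a=C/C_g>0$, define $0<x<1$ by $a=x/(1-x)^2$, and put $g=(1-x)/(1+x)=(1+4a)^{-1/2}$. We prove that $V_TC_g/Ne$ converges in mean square to

$$
\alpha=\frac{1-x+xY}{2(1+4a)},\qquad
Y=\cfrac{1}{1+\cfrac{1}{W_2+\cfrac{1}{2+\cfrac{1}{W_3+\cfrac{1}{3+\cdots}}}}},
\tag{1}
$$

where

$$
W_k=\frac{(x^{1-2k}-1)/g-2(2k-1)}{k(k-1)}.
\tag{2}
$$

For long screening lengths this gives

$$
\lim_{a\to\infty}a^{4/3}\alpha=\frac{\Gamma(1/3)}{96^{1/3}\,\Gamma(2/3)}=0.432\ldots,
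\tag{3}
$$

so $(C/C_g)\alpha$ tends to zero. The exponent is the one estimated for Josephson chains in Ref. [6]. Above threshold, take $V=(\alpha+\epsilon)Ne/C_g$ with $\epsilon>0$ small and fixed, and let $R$ be the junction resistance. We prove that, with probability tending to one as $N\to\infty$,

$$
\frac{\epsilon}{b\,\ln^3(1/\epsilon)}\;\le\;\frac{RC_g}{e}\,I\;\le\;b\,\epsilon\ln^2(1/\epsilon).
\tag{4}
$$

Here and below $b$ denotes constants that depend only on $a$. Thus $\ln I/\ln\epsilon\to\zeta=1$ at every screening length.

The model is that of Ref. [1], in units with $e=C_g=R=1$. Dot $i=1,\dots,N$ carries charge $h_i=Q_i+q_i$, where $Q_i$ is an integer and the offsets $q_i$ are independent and uniform on $[0,1)$. The leads are labeled $0$ and $M=N+1$. The left lead is at voltage $V$, and the right lead and the gate are grounded. Junction $j=1,\dots,M$ joins conductors $j-1$ and $j$, and $v_j$ is the voltage drop across it. The potential of dot $i$ is then $h_i-a(v_{i+1}-v_i)$. Setting $h_0=V$, $h_M=0$ and $z_j=h_{j-1}-h_j$, and taking differences, we get

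$$
v=Gz,\qquad G=(1+a\Lambda)^{-1}.
\tag{5}
$$

Here $\Lambda$ is the Laplacian of the path $1,\dots,M$, with diagonal $(1,2,\dots,2,1)$ and entries $-1$ next to the diagonal. The matrix $G$ is symmetric, has unit row sums, and has positive entries

$$
G_{jk}=g\,x^{k-j}\,\frac{(1+x^{2j-1})(1+x^{2M+1-2k})}{1-x^{2M}},\qquad j\le k.
\tag{6}
$$

The disorder fixes the fractional parts $u_2,\dots,u_M$ of $z_2,\dots,z_M$, and these are independent and uniform. By a *state* we mean any real vector $z$ with these fractional parts. Its voltage is $V=\sum z_j=\sum v_j$.

A forward tunneling event at junction $j$ subtracts $\Lambda\mathbf e_j$ from $z$, where $\mathbf e_j$ is a unit vector. The states with the same voltage as $z$ are exactly the vectors $z-\Lambda m$ with $m\in\mathbb Z^M$. The matrix $K=G\Lambda=(1-G)/a$ is the Laplacian of a complete graph whose sites are the junctions and whose edge weights are $c_{jk}=G_{jk}/a>0$. The junction voltages of $z-\Lambda m$ are therefore

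$$
v_j+\sum_{k\ne j}c_{jk}(m_k-m_j).
\tag{7}
$$

The energy released by an event is the average of the junction voltage before and after it. The forward and backward rates are thus $(v_j-\theta_j)_+$ and $(-v_j-\theta_j)_+$, where $y_+=\max(y,0)$ and the barrier is $\theta_j=\frac12\sum_{k\ne j}c_{jk}$.

We prepare the chain in its ground state at $V=0$, where $|v_j|\le\theta_j$, and then raise $V$. Both raising $V$ and forward tunneling preserve the inequalities $v_j\ge-\theta_j$. Backward events therefore never occur, and at fixed $V$ only finitely many states are visited. The current $I$ is the long-time average of the expected rate $(v_j-\theta_j)_+$, which is the same for all $j$.

Call a state *blocked* if all its slacks $s_j=\theta_j-v_j$ are nonnegative. The blocked states with $V\ge0$ form a nonempty compact set, so one of them has a largest voltage $V_T$. We call it a threshold state. Since $G$ is positive, lowering any component of $z$ keeps the slacks nonnegative, so a blocked state $z$ exists at each $V\le V_T$. Writing the moving state as $z-\Lambda m$, we see from Eq. (7) that $\max_jm_j$ cannot increase, so $I=0$. This is Middleton's no-passing argument [7]. For $V>V_T$ no state is blocked, and $I>0$.

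We first determine the distribution of the threshold state. The tools are Dhar's burning test for sandpiles [8], its relation to spanning trees [9], and Gabrielov's extension to real heights [10]. Connections between sandpiles and thresholds were developed in Refs. [5,11]. For a set $X$ of sites and $i\in X$, write $c(i,X^c)=\sum_{k\notin X}c_{ik}$. For each site $o$, let $\Omega_o$ be the set of slack vectors with $s_o=0$, all other slacks positive, and

$$
\text{every nonempty }X\not\ni o\text{ contains a site }i\text{ with }s_i<c(i,X^c).
\tag{8}
$$

A state $z$ with $s\in\Omega_o$ is the unique threshold state for its disorder. To see this, let $z-\Lambda m+\Delta V\,\mathbf e_1$ be blocked, with $\Delta V\ge0$, and let $X$ be the set on which $m$ is smallest. Equation (7) gives $s_i\ge c(i,X^c)+\Delta V\,G_{i1}$ for all $i\in X$. By (8), $X$ must contain $o$. Then $s_o=0$ forces $\Delta V=0$ and $X^c=\emptyset$, so the two states coincide.

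Conversely, for almost every disorder a threshold state lies in some $\Omega_o$. Some slack $s_o$ vanishes, since otherwise $z_1$ could be raised. Any further equality $s_i=0$ or $s_i=c(i,X^c)$ with $i\ne o$ confines $u$ to a set of measure zero, which we discard. If (8) failed for some $X$, Eq. (7) would show that all slacks of $z+\Lambda\mathbf 1_X$ are strictly positive. The voltage could then be raised, a contradiction.

The map $s\mapsto u$ defined by $z=(1+a\Lambda)(\theta-s)$ is therefore a bijection, up to null sets, from $\bigcup_o\Omega_o$ to the disorder torus. On each $\Omega_o$ its Jacobian is a nonzero constant, namely the cofactor $G_{1o}/\det G$. It follows that *given $o$, the threshold slacks are uniformly distributed on $\Omega_o$*.

To describe this distribution, declare $o$ burnt and process the burnt sites one at a time, always taking the unprocessed one with the lowest label. Processing $k$ delivers an amount $c_{ik}$ to each unburnt site $i$. Site $i$ burns, with parent $p(i)=k$, when its total first exceeds $s_i$. Condition (8) says exactly that all sites burn. The parent edges then form a spanning tree $\tau$, which determines the order of processing. Let $t_i$ be the sum of $c_{ik}$ over the sites $k$ processed before $p(i)$. The slacks that produce $\tau$ form the box

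$$
s_i=t_i+c_{i\,p(i)}U_i,\qquad 0\le U_i<1\quad(i\ne o).
\tag{9}
$$

Hence $\tau$ occurs with probability $Z^{-1}\prod_{jk\in\tau}c_{jk}$, where $Z$ is the total weight of spanning trees. Given $\tau$, the $U_i$ are independent and uniform.

For such a random tree, distinct edges are nonpositively correlated, and each edge is present with probability equal to its weight times the effective resistance between its ends [12]. On vectors of zero sum $K^{-1}=\Lambda^{-1}+a$, so

$$
\operatorname{Prob}(jk\in\tau)=c_{jk}\,(|j-k|+2a).
\tag{10}
$$

This already fixes the size of the sample-to-sample fluctuations:

$$
\frac{1+2a}{12}\left(\frac{gx}{a}\right)^3N\;\le\;\operatorname{Var}V_T\;\le\;\frac N4 .
\tag{11}
$$

For the lower bound, $V_T=\sum\theta_j-\sum s_j$ has variance $\frac1{12}\sum_{jk\in\tau}c_{jk}^2$ at fixed $o$ and $\tau$, and we keep only nearest-neighbor edges. For the upper bound, a change in one $u_j$ can be absorbed by lowering $z_j$ by less than one, so it changes $V_T$ by less than one. A function of $N$ independent variables with this property has variance at most $N/4$ [13].

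The full distribution of $V_T$ follows by a device due to Sellke [14]. Run the burning procedure with independent exponential slacks of rate $\beta$. Each delivery then burns its target independently with probability $1-\exp(-\beta c_{ik})$, so the burnt set is the cluster of $o$ in bond percolation. The probability that all sites burn, $\beta^N\int_{\Omega_o}\exp(-\beta\sum s_i)\,ds$, is thus the probability that the percolation graph is connected. Since $\sum\theta_j=\sum_{j<k}c_{jk}$ and $\Omega_o$ has volume $Z$, we obtain

$$
\overline{\exp(\beta V_T)}=\frac1{\beta^NZ}\sum_H\prod_{jk\in H}\bigl[\exp(\beta c_{jk})-1\bigr].
\tag{12}
$$

The overbar is the disorder average, and $H$ runs over connected graphs on all $M$ sites.

We next extract $\alpha$. At first order in $\beta$, only trees and graphs with a single cycle contribute to Eq. (12). As in the known relation between sandpile density and looping rate [15], they give $\overline{V_T}=\frac12\sum_\gamma(Z_S/Z)\prod_{jk\in\gamma}c_{jk}$. Here $\gamma$ runs over oriented self-avoiding cycles on two or more sites, and $S$ is the set of sites of $\gamma$. A two-site cycle uses its edge twice, and these terms come from the trees. The factor $Z_S$ is the total weight of spanning forests with exactly one site of $S$ in each component.

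By the matrix-tree theorem, $Z_S$ is the principal minor of $K=(1-G)/a$ on $S^c$. With $P_S$ the diagonal projection on $S$,

$$
Z_S=a^{-|S^c|}\det(1-GP_{S^c})=a^{|S|}\det G\,\det(\Lambda+P_S/a).
$$

Taking $S$ to be a single site gives $Z=\det G$. Therefore

$$
\overline{V_T}=\frac12\sum_\gamma D(S)\prod_{jk\in\gamma}G_{jk},\qquad D(S)=\det(\Lambda+P_S/a).
\tag{13}
$$

The tridiagonal determinant is $D(S)=\psi'_M$, where $(\psi_0,\psi'_0)=(1,0)$ and

$$
\psi_j=\psi_{j-1}+\psi'_{j-1},\qquad \psi'_j=\psi'_{j-1}+\mathbf 1_S(j)\,\psi_j/a .
\tag{14}
$$

It depends only on the spacings within $S$.

By Eq. (6), the ratio of $\prod_\gamma G_{jk}$ to its bulk value $\prod_\gamma gx^{|j-k|}$ tends to one as a given cycle is moved away from both ends. Because a cycle visits each site at most once, this ratio never exceeds $(1-x^{2M})^{-M}\prod_{j\ge1}(1+x^{2j-1})^4\le b$. Dominated convergence then gives $\overline{V_T}/N\to\alpha$, where $2\alpha$ is the sum of $D(S)\prod_\gamma gx^{|j-k|}$ over cycles in $\mathbb Z$ with a fixed leftmost site. This requires the sum to be finite, which we show in evaluating it. Equation (11) then gives convergence in mean square.

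Scan a cycle from left to right. The part to the left of a given gap between sites consists of $k$ directed paths, so $2k$ edges cross the gap and contribute $x^{2k}$. If the next site belongs to the cycle, it contributes a factor $g$. It can start a new path in one way, extend a path in $2k$ ways, or join two paths in $k(k-1)$ ways. If $k=1$ it can also close the cycle, in one way. For $k\ge1$, every step $k\to k+1$ is matched by a step $k+1\to k$, so we may move a factor $k$ from the second to the first. The steps $k\to k-1,\,k,\,k+1$ then have multiplicities $k,\,2k,\,k$.

With these multiplicities, let $A_k\psi+B_k\psi'$ be the total weight, including $D$, of all completions from $k$ paths and current values $(\psi,\psi')$. Write $\hat A_k=A_{k-1}+2A_k+A_{k+1}$, and similarly $\hat B_k$. One step of Eq. (14) gives, for $k\ge1$,

$$
\begin{aligned}
x^{-2k}A_k&=A_k+gk\,(\hat A_k+\hat B_k/a),\\
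x^{-2k}(B_k-A_k)&=B_k+gk\,\hat B_k ,
\end{aligned}
\tag{15}
$$

with $A_0=0$ and $B_0=1$. The leftmost site gives $2\alpha=g(A_1+B_1/a)$.

This coupled system reduces to a single recurrence [16]. Suppose that $f_0=1/(1+x)$, $f_1=x/(1+x)$, and

$$
x^{1-2k}f_k=f_k+g\bigl[kf_{k-1}+(2k-1)f_k+(k-1)f_{k+1}\bigr]
\tag{16}
$$

for $k\ge1$. Call this equation $E_k$. The equation $E_1$ holds whatever the value of $f_2$. Set

$$
A_k=(1-x)(f_k-f_{k+1}/x),\qquad B_k=f_k+f_{k+1},
\tag{17}
$$

so that $A_0=0$, $B_0=1$ and $A_k+B_k/a=(1-x)(f_k/x-f_{k+1})$. Using $g(1+x)=1-x$, one checks that the first line of (15) is $(1-x)(E_k/x-E_{k+1})$ and the second is $E_k+E_{k+1}$.

For $k\ge2$, dividing Eq. (16) by $gk(k-1)$ gives

$$
\frac{f_{k-1}-f_k}{k-1}+\frac{f_{k+1}-f_k}{k}=W_kf_k .
\tag{18}
$$

Put $x=\exp(-\kappa)$, so that $g=\tanh(\kappa/2)$ and $2/\kappa\le1/g\le2/\kappa+\kappa/6$. Equation (2) then yields

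$$
4\kappa\le\frac{\kappa(2k-1)^2}{k(k-1)}\le W_k\le\frac{\kappa(2k-1)^2}{k(k-1)}\,(1+\kappa)\exp(2\kappa k).
\tag{19}
$$

Thus (18) is Kirchhoff's law for a ladder in which node $k$ is joined to node $k+1$ by a resistance $k$ and, for $k\ge2$, to ground by a positive conductance $W_k$. We take $f_k$ to be the potentials of this ladder when node 1 is held at $f_1$. They are positive and decreasing, and $f_1-f_2=Yf_1$, where the input conductance $Y$ is the continued fraction in Eq. (1).

It remains to show that this solution of (15) is the sum over cycles. For $k\ge2$, Eq. (16) can be written as

$$
f_k\sum_{i=1}^{2k-1}(x^{-i}+x^{1-i}-1)=kf_{k-1}+(k-1)f_{k+1}.
$$

Each summand is at least $1/x$, and the right side is at most $(2k-1)f_{k-1}$. Hence $f_k\le xf_{k-1}$, and the vector $y=(A_k,B_k)_{k\ge1}$ defined by (17) is nonnegative and tends to zero.

Now (15) has the form $y=Ty+y^0$, where $y^0\ge0$ is the nonzero contribution of $B_0$, and the sum over completions is $\sum_{n\ge0}T^ny^0$. The matrix $T$ is nonnegative, banded and irreducible. Its row sums are $O(kx^{2k})$, so it is compact on sequences tending to zero. If its spectral radius $\sigma$ were at least one, the Krein–Rutman theorem [17] would supply a summable left eigenvector $\ell\ge0$, strictly positive by irreducibility. This would give $\ell y=\sigma\,\ell y+\ell y^0>\ell y$, which is impossible. So $\sigma<1$, and the series converges to $y$. We conclude that

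$$
2\alpha=g(1-x)(f_1/x-f_2)=g^2(1-x+xY),
$$

which proves Eq. (1).

The ladder also gives the limit of long screening length, where $\kappa\sim a^{-1/2}\to0$. The Dirichlet and Thomson principles [12] state that, for trial potentials with $F_1=1$ and trial currents with $J_1=1$,

$$
\begin{aligned}
Y&\le\sum_{k\ge1}\frac{(F_k-F_{k+1})^2}{k}+\sum_{k\ge2}W_kF_k^2,\\
\frac1Y&\le\sum_{k\ge1}kJ_k^2+\sum_{k\ge2}\frac{(J_{k-1}-J_k)^2}{W_k}.
\end{aligned}
\tag{20}
$$

Let $\omega=(4\kappa)^{1/3}$ and $\xi_k=\omega(k-1)$. Choose $F_k=\mathrm{Ai}'(\xi_k)/\mathrm{Ai}'(0)$ and $J_k=\mathrm{Ai}(\xi_k)/\mathrm{Ai}(0)$, where $\mathrm{Ai}$ is the Airy function, with $\mathrm{Ai}''=\xi\,\mathrm{Ai}$. By (19), $W_k/\omega^3\to1$ at fixed $\xi_k>0$, and the superexponential decay of $\mathrm{Ai}$ controls the tails. The right sides of (20) are then Riemann sums, asymptotic to $\omega^2\mathcal E/\mathrm{Ai}'(0)^2$ and $\omega^{-2}\mathcal E/\mathrm{Ai}(0)^2$, where

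$$
\mathcal E=\int_0^\infty(\mathrm{Ai}'^2+\xi\,\mathrm{Ai}^2)\,d\xi=\mathrm{Ai}(0)\,|\mathrm{Ai}'(0)|.
$$

The two bounds on $Y$ agree, so

$$
\frac{Y}{\omega^2}\to\frac{\mathrm{Ai}(0)}{|\mathrm{Ai}'(0)|}=\frac{\Gamma(1/3)}{3^{1/3}\,\Gamma(2/3)}.
$$

Since $1-x=O(\omega^3)$, we have $\alpha\sim Y/8a$, and Eq. (3) follows.

Equation (1) reproduces the known limit $\alpha\to1/2$ as $a\to0$. It also suggests where the value $0.10(1)$ of Ref. [1] came from. A few levels of the continued fraction give

| $C/C_g$ | 3/4 | 2 | 6 | 12 | 90 |
|---|---|---|---|---|---|
| $(C/C_g)\,\alpha$ | 0.092 | 0.105 | 0.102 | 0.094 | 0.063 |

The product has a broad maximum near $0.10$, extending over more than a decade, before its slow decay begins.

Short chains are covered by Eq. (13). As $a\to\infty$ at fixed $N$, $G_{jk}\to1/M$ and $aD(S)\to|S|$. Hence $a\overline{V_T}\to\frac12\sum_{n=2}^MM!/[(M-n)!\,M^n]$, which grows as $(\pi N/8)^{1/2}$. Square-root growth in this regime was found in Ref. [2]. This asymptote meets that of Eq. (3) at $N\approx2.1\,a^{2/3}$, which for large $a$ is much longer than the screening length $a^{1/2}$.

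We turn to the current. Ref. [1] attributes it to a few slow junctions, and two inequalities make this picture precise. Fix $0<\delta\le g$. Let $z^*$ be the threshold state for the raised barriers $\theta_j+\delta$, with voltage $V^*$ and junction voltages $v_j^*=\theta_j+\delta-s_j$. Since $G$ has unit row sums, raising the barriers is equivalent to shifting every $z_j$ by $\delta$, which preserves the distribution of the disorder. This is the usual statistical tilt symmetry (see Ref. [6]). So $V^*$ is distributed as $V_T+M\delta$, and the slacks again obey Eq. (9).

Define $r_o=\delta$ and $r_j=\min\{g,\ \delta+c_{j\,p(j)}(1-U_j)\}$ for $j\ne o$. We claim that the current of the original chain satisfies

$$
I\le\frac{\sum_j(\delta-s_j)_+}{V^*-V}\quad\text{if }V<V^*,\qquad\qquad
I\ge\frac{V-V^*}{\sum_j1/r_j}\quad\text{if }V>V^*.
\tag{21}
$$

In both cases write $|V-V^*|=L+\rho$, with $L$ an integer and $0\le\rho<1$. For a site $j$ and integers $l,l'$, let $\mu_k=l(j-k)$ for $k\le j$ and $\mu_k=l'(j-k)$ for $k\ge j$. Then

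$$
\Lambda\mu=l\,\mathbf e_1+(l'-l)\,\mathbf e_j-l'\,\mathbf e_M,
\tag{22}
$$

including when $j=1$ or $j=M$.

For the upper bound, write the moving state as $z^*-\rho\,\mathbf e_1-L\,\mathbf e_M-\Lambda m$, where $m_j$ increases by one at each event across junction $j$. Each of the integers $H_l=\max_k(m_k+lk)$, $l=0,\dots,L$, grows at the mean rate $I$. Suppose that $j$ attains the maximum for $w\ge1$ values of $l$, the smallest being $l_1$ and the largest $l_2$. Then $m_k-m_j\le\mu_k$ for all $k$, with $(l,l')=(l_1,l_2)$. By Eqs. (7) and (22), $v_j$ is at most its value in the state

$$
z^*-(\rho+l_1)\,\mathbf e_1-(l_2-l_1)\,\mathbf e_j-(L-l_2)\,\mathbf e_M .
$$

As $G$ is positive and $G_{jj}\ge g$, this gives $v_j-\theta_j\le\delta-s_j-(w-1)g$. A junction with $w\ge2$ therefore cannot fire. A junction with $w=1$ fires at a rate of at most $(\delta-s_j)_+$ and raises $\sum_lH_l$ by one. Other events leave this sum unchanged. Hence $(L+1)I\le\sum_j(\delta-s_j)_+$, which implies the first inequality.

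For the lower bound, write the moving state as $z^*+(L+\rho)\,\mathbf e_1-\Lambda m$. For each $l=0,\dots,L$, select among the sites minimizing $m_k+lk$ the one processed first in the burning of $z^*$. Suppose that $j$ is selected $w\ge1$ times, with extreme values $l_1\le l_2$. Then $m_k-m_j\ge\mu_k$ for all $k$, now with $(l,l')=(l_2,l_1)$. Moreover $m_k-m_j\ge\mu_k+1$ if $k$ is processed before $j$, because such a $k$ is not a minimizer. The state obtained by replacing $m$ with $\mu$ is

$$
z^*+(L+\rho-l_2)\,\mathbf e_1+(l_2-l_1)\,\mathbf e_j+l_1\,\mathbf e_M .
$$

Equations (7) and (9) therefore give

$$
v_j-\theta_j\;\ge\;\delta-s_j+\sum_{k\text{ before }j}c_{jk}+(w-1)g\;\ge\;w\,r_j .
$$

Thus $\sum_j(v_j-\theta_j)_+/r_j\ge L+1$ in *every* state of voltage $V$. Averaging over time proves the second inequality.

Both sums in (21) can be estimated from the spanning tree. By Eq. (9), the terms with $j\ne o$ are at most $(\delta-cU)_+$ in the first sum and $1/g+1/[\delta+c(1-U)]$ in the second, where $c$ and $U$ belong to the parent edge of $j$. By Eq. (10), the totals of these quantities over the tree have means of at most

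$$
\begin{aligned}
\delta\sum_{j<k}(k-j+2a)\min(c_{jk},\delta)&\le bN\delta^2\ln^2(1/\delta),\\
\frac Ng+\sum_{j<k}(k-j+2a)\ln\!\left(1+\frac{c_{jk}}{\delta}\right)&\le bN\ln^3(1/\delta),
\end{aligned}
\tag{23}
$$

respectively. The estimates on the right hold for small $\delta$ because $c_{jk}\le b\,x^{|j-k|}$. At fixed $\delta$ both totals have variance $O(N)$, since their terms are bounded and nonnegative, the $U$ are independent, and tree edges are nonpositively correlated. After $b$ is enlarged, the bounds (23) therefore hold for the sums in (21) with probability tending to one.

Finally, $V^*/N\to\alpha+\delta$ in probability. At $V=(\alpha+\epsilon)N$, we take $\delta=2\epsilon$ in the first inequality of (21) and $\delta=\epsilon/2$ in the second. This proves Eq. (4).

In summary, the threshold state of a disordered chain of dots is described by a weighted random spanning tree. This description gives the threshold distribution at all sizes, the threshold per dot at all screening lengths, and the exponent $\zeta=1$. We have not determined whether the logarithms in Eq. (4) can be removed. The method also does not address planar arrays. There a tunneling event lowers the voltage across some other junctions, so the couplings in Eq. (7) are no longer all positive.

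&nbsp;
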